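# The Laser Model at Finite Size: Microscopic Dynamics and an Entropy Principle for All Times

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bagarello and Sewell showed that, if the size of the multi-mode Dicke laser tends to infinity before the time does, its atoms are piloted by a classical field and relax to a product state of maximal entropy density. We remove this ordering of limits by conditioning on the emitted light. For $N$ atoms, $n$ modes and pump parameter $|\eta|<1$, the following hold in every phase and for every initial state of finite mean photon number. (a) The mean relative entropy of the state of all the atoms, with respect to the piloted product state, is at most $C(n+Ne^{-ct})$ for $t\ge1$. (b) For fixed $n$, the local dynamics is the piloted one up to an error $O(N^{-1/2}+e^{-ct})$. (c) The total entropy falls short of its constrained maximum by no more than the bound in (a), whose order $n$ is optimal. At $|\eta|=1$, for the original couplings, the results persist, with an extra power of $\log(N/n)$ in (a) and (c).

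## I. Introduction

Hepp and Lieb$^{(1)}$ derived the macroscopic equations of the Dicke laser. Alli and Sewell$^{(2)}$ recast the model as a quantum dynamical semigroup, with normal, coherent and chaotic phases. Bagarello and Sewell$^{(3)}$ (BS) then obtained its microscopic dynamics for pure-phase initial states. They proved that, as $N\to\infty$ at fixed time, each atom is driven by the classical Maxwell–Bloch field. As $t\to\infty$, the limiting state becomes a product state, which maximises the entropy density at the given values of the macroscopic variables.

These results leave open what a laser of fixed size does at late times, and in particular what its stationary states look like. The later work known to us has the same limitation. Mori$^{(4)}$ and Carollo and Lesanovsky$^{(5)}$ justified the mean field equations for open Dicke models at fixed times. For bounded pair interactions, Amini and Chalal$^{(6)}$ and Guo, Liang and Wang$^{(7)}$ adapted the method of Jabin and Wang$^{(8)}$. They bounded the $N$-body relative entropy by $e^{Ct}$ times its initial value plus a constant. Guo$^{(9)}$ treated individually monitored particles on bounded time intervals. For permutation invariant states, de Finetti theorems$^{(10)}$ approximate small subsystems by mixtures of product states, but they do not describe the whole system or its dynamics.

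Growth in time is to be expected in such estimates, since the macroscopic flow may be chaotic. We avoid it by replacing the deterministic field with the conditional mean of the radiation field, given the light that has left the cavity. Detecting that light does not change the averaged dynamics. It does add a *quadratic* damping term to the equation for the conditional variance of the field, and this term dominates every linear instability.

That observation can localise a chaotic quantum system was argued by Bhattacharya, Habib and Jacobs.$^{(11)}$ Eldan$^{(12)}$ used a similar quadratic damping of covariances to decompose classical measures. Here we combine this mechanism with an entropy contraction for driven atoms. The results are as follows.

(1) For $|\eta|<1$, the whole matter stays within mean relative entropy $C(n+Ne^{-ct})$ of the piloted product state. No symmetry, stability or weak coupling is assumed, and $n$ may grow with $N$.

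(2) The pilot field obeys the Maxwell–Bloch equations up to a small forcing at all times. With this field, the limit theorem of BS becomes uniform in time.

(3) The entropy principle holds for the finite system, with a total deficit of order $n$. This order cannot be improved in general.

(4) For the couplings of BS, these results extend to $|\eta|=1$, with logarithmic factors in the entropy bounds.

Section II formulates the model. We prove the main estimate in Section III and treat the local dynamics in Section IV. Section V deals with $|\eta|=1$, Section VI with the entropy principle, and Section VII with what remains open.

## II. The Model

We work in the Schrödinger picture and put $\mathcal D[L]\rho=L\rho L^*-\frac12\{L^*L,\rho\}$. The entropy and relative entropy are denoted by $S$ and $D$. We use their standard properties$^{(13)}$ freely.

**The Matter.** There are $N$ two-level atoms, each with the dissipator
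$$\mathcal D_{at}=\tfrac{\gamma_2(1+\eta)}2\mathcal D[\sigma_+]+\tfrac{\gamma_2(1-\eta)}2\mathcal D[\sigma_-]+\tfrac{2\gamma_1-\gamma_2}4\mathcal D[\sigma_z],\tag{2.1}$$
where $0<\gamma_2\le2\gamma_1$ and $|\eta|\le1$. This damps $\sigma_x,\sigma_y$ at the rate $\gamma_1$, and $\sigma_z-\eta$ at the rate $\gamma_2$. We put $\gamma=\min(\gamma_1,\gamma_2)$.

**The Radiation.** There are $n$ modes $a_l$, with $1\le n\le N$ and damping constants $0<\kappa\le\kappa_l\le\kappa'$. The photon number is $\mathcal N=\sum_la_l^*a_l$.

**The Composite System.** The Hamiltonian and generator are
$$H=\sum_l\nu_la_l^*a_l+\tfrac12\sum_r\epsilon_r\sigma_{r,z}+\sum_{r,l}(G_{rl}a_l\sigma_{r,+}+h.c.),$$
$$\mathcal L=-i[H,\cdot\,]+\sum_r\mathcal D_{at,r}+\sum_l2\kappa_l\mathcal D[a_l].$$
The frequencies $\nu_l,\epsilon_r$ are arbitrary. The $N\times n$ matrix $G$ satisfies
$$\|G\|\le\lambda,\qquad |G_{rl}|\le\lambda N^{-1/2}.\tag{2.2}$$
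The model of BS, whose $2N+1$ is our $N$, is the *periodic case*
$$\epsilon_r=\epsilon,\qquad G_{rl}=-i\lambda_lN^{-1/2}e^{2\pi ilr/n}.$$
It satisfies (2.2) with $\lambda=\sqrt2\max|\lambda_l|$. In this case $I_j$ denotes the $j$-th residue class of sites modulo $n$, and $m_j$ its size.

The initial state $\rho_0$ is any density matrix with $\mathrm{Tr}\rho_0\mathcal N<\infty$. Unless otherwise stated, $C$ and $c$ are positive constants depending only on $\gamma_1,\gamma_2,\eta,\kappa,\kappa',\lambda$. In particular they do not depend on $N$, $n$, $t$ or $\rho_0$.

**The Emitted Light.** We use the standard description of heterodyne detection.$^{(14)}$ Under a measure $\mathbb Q$, let the $Y_l$ be independent complex Wiener processes with $dY_l\,d\bar Y_l=dt$. Let $\varrho_0=\rho_0$ and
$$d\varrho=\mathcal L\varrho\,dt+\sum_l\sqrt{2\kappa_l}\,(a_l\varrho\,d\bar Y_l+\varrho a_l^*\,dY_l).\tag{2.3}$$
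The physical law of the record $Y$ up to time $t$ is $d\mathbb P=\mathrm{Tr}\varrho_t\,d\mathbb Q$, with expectation $\mathbb E$. The conditional state is $\rho_t=\varrho_t/\mathrm{Tr}\varrho_t$. We write $\langle\cdot\rangle$ for expectation in $\rho_t$, and $\rho_t^{mat}$ for its restriction to the atoms. The state of the unobserved laser is
$$\bar\rho_t:=e^{t\mathcal L}\rho_0=\mathbb E\rho_t .$$
Put $z_l=\langle a_l\rangle$ and $b_l=a_l-z_l$. There are independent complex $\mathbb P$-Wiener processes $W_l$ such that
$$d\rho=\mathcal L\rho\,dt+\sum_l\sqrt{2\kappa_l}\,(b_l\rho\,d\bar W_l+\rho b_l^*\,dW_l).\tag{2.4}$$

**The Piloted State.** The *pilot field* is $\phi_{r,t}=\sum_lG_{rl}z_l(t)$. The *piloted state* is $\omega_t=\otimes_r\omega_{r,t}$, where
$$\dot\omega_r=-i[h_r,\omega_r]+\mathcal D_{at}\omega_r,\qquad h_r=\tfrac12\epsilon_r\sigma_z+\phi_r\sigma_++\bar\phi_r\sigma_-.\tag{2.5}$$
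The states $\omega_{r,0}$ are arbitrary, except that in the periodic case we take them constant on each class $I_j$. Thus
$$H=\sum_l\nu_la_l^*a_l+\sum_r(h_r+V_r),\qquad V_r=B_r\sigma_{r,+}+h.c.,\qquad B_r=\sum_lG_{rl}b_l.\tag{2.6}$$

Let $\theta_r$ be the Bloch vector of $\omega_r$, and $\theta_{r,-}=\mathrm{Tr}\,\omega_r\sigma_-$. The Hamiltonian $h_r$ only rotates $\theta_r$. Hence differences of solutions of (2.5) contract at the rate $\gamma$, whatever the field (Lemma 5.1 of BS). Since $\gamma_2\le2\gamma_1$, we also have
$$\tfrac d{dt}|\theta_r|^2\le-\gamma_2(|\theta_r|^2-\eta^2).\tag{2.7}$$

**The Cut-off.** We shall compute in finite dimensions. For even $M$, let $P_M$ be the projection onto $\mathcal N\le M$, and let $\Pi=P_M-P_{M-1}$. Replace $H$ by $P_MHP_M$, and $\rho_0$ by
$$(1-e^{-M})\frac{P_{M/2}\rho_0P_{M/2}}{\mathrm{Tr}P_{M/2}\rho_0}+e^{-M}\frac{P_M}{\mathrm{Tr}P_M}.$$
The $a_l$ preserve the range of $P_M$. On this range, $BB^*\le B^*B+\sum|u_l|^2$ for $B=\sum u_lb_l$.

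The propagator of (2.3) is completely positive and preserves the trace in $\mathbb Q$-mean. It therefore contracts $\mathbb E_{\mathbb Q}\|\cdot\|_1$ on self-adjoint operators determined by the past. Moreover, $\varrho_t$ stays faithful, because the term of its Dyson expansion with no atomic jumps has the form $K\varrho_0K^*$ with $K$ invertible.

The excitation number $\mathcal E=\mathcal N+\sum_r\sigma_{r,+}\sigma_{r,-}$ commutes with the Hamiltonian. It is raised only by the pump, at a rate at most $N\gamma_2$. So $\mathbb E\langle\mathcal E\rangle$ grows at most linearly, and $\mathbb E\langle e^{\mathcal E}\rangle$ by at most a factor $e^{2N\gamma_2t}$. Applying the latter bound to the first term of the initial state gives
$$\mathbb E\langle\Pi\rangle=O(e^{-M/2})\tag{2.8}$$
at fixed $N$, uniformly on bounded time intervals.

Consequently the solution with cut-off $M$ satisfies the equation with any larger cut-off, up to a forcing of mean trace norm $O(M^{1/2}e^{-M/4})$. By Duhamel's formula, the solutions converge in $\mathbb E_{\mathbb Q}\|\cdot\|_1$. Their limit is what we mean by the solution of (2.3). The same estimate identifies its mean with $e^{t\mathcal L}\rho_0$.

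The laws $\mathbb P$ then converge in total variation, and $\rho_t$ converges in probability. By the uniform photon number bound, $z$ converges in probability, both at fixed times and in $L^1[0,t]$. Hence so does $\omega_t$.

Every quantity bounded in Sections III–V is the mean of a non-negative, lower semicontinuous function of these variables. By Fatou's lemma, it suffices to prove the bounds with the cut-off, which we do. Terms marked $o(1)$ vanish as $M\to\infty$, uniformly on bounded time intervals.

## III. Decorrelation and Macroscopic Dynamics

Put $\tilde A_l=\sum_r\bar G_{rl}(\sigma_{r,-}-\theta_{r,-})$, and define
$$R(t)=\mathbb E\,D(\rho_t^{mat}\|\omega_t),\qquad J(t)=\mathbb E\sum_l\langle b_l^*b_l\rangle,\qquad \Xi(t)=\mathbb E\sum_l\langle\tilde A_l^*\tilde A_l\rangle.$$
Our main result is the following.

**Proposition 3.1.** *Let $|\eta|<1$. Then*
$$R(t)+J(t)\le C(n+Ne^{-ct})\qquad\forall t\ge1.\tag{3.1}$$
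*If $|\theta_r(0)|\le\vartheta<1$ for all $r$, then, with constants depending also on $\vartheta$,*
$$R(t)+J(t)\le Cn+3e^{-ct}(R(0)+J(0))\qquad\forall t\ge0.\tag{3.2}$$

**Comment.** By joint convexity, the unobserved laser satisfies
$$D(\bar\rho_t^{mat}\,\|\,\mathbb E\omega_t)\le C(n+Ne^{-ct}).$$
Let $t\to\infty$ along a subsequence. It follows that, in any stationary state of finite mean photon number, the matter is within relative entropy $Cn$ of a mixture of product states.

A mixture is unavoidable. In the coherent phase, start from the equal mixture of two pure-phase states at opposite points of the periodic orbit. By BS, at each fixed $t$ and for large $N$, the lasing mode's $\tilde A_l$ has variance at least $c'N$, with $c'>0$ independent of $t$. By Lemma 3.4 below, $\bar\rho_t^{mat}$ is then at relative entropy of order $N$ from every product state.

**Proposition 3.2.** *Assume either $|\eta|<1$ or the periodic case. Then, for $t\ge1$ and $0\le s\le1$, the quantities $J(t)$, $\Xi(t)$ and*
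$$\mathbb E\sum_l\Big|z_l(t+s)-z_l(t)+\int_t^{t+s}\Big((i\nu_l+\kappa_l)z_l+i\sum_r\bar G_{rl}\theta_{r,-}\Big)du\Big|^2\tag{3.3}$$
*are all at most $C(n+Ne^{-ct})$.*

**Comment.** The vanishing of (3.3), together with (2.5), is the Maxwell–Bloch system for the amplitudes $z_l/\sqrt N$. Thus, after the transients, these amplitudes obey that system up to a forcing of size $\sqrt{n/N}$ per unit time.

The proofs rest on four lemmas. Let $\mathcal M_l$ be the martingale part of $z_l$, and put $\mu(t)=\frac d{dt}\mathbb E\sum_l|\mathcal M_l|^2$.

**Lemma 3.3.** *We have*
$$\dot J+\mu\le2\sqrt{J\Xi}+o(1),\qquad\mu\ge2\kappa J^2/n.$$
*In particular, $J(t)\le CN$ for $t\ge1$.*

**Lemma 3.4.** *Let $\omega$ be a faithful product state of the atoms. Let $Q_r$ act on atom $r$, with $\|Q_r\|\le\beta$ and $\mathrm{Tr}\,\omega_rQ_r=0$, and put $X_l=\sum_r\bar G_{rl}Q_r$. Then every state $\chi$ satisfies*
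$$\sum_l\mathrm{Tr}\chi X_l^*X_l\le36\lambda^2\beta^2\big(n+D(\chi\|\omega)\big).$$

**Lemma 3.5.** *Let $\rho$ be a faithful state on $\mathbb C^2\otimes\mathcal K$, with $\dim\mathcal K<\infty$ and marginal $\rho_{\mathcal K}$. Let $\chi=\omega\otimes\rho_{\mathcal K}$, where $\omega\ge qI$ is an atomic state and $q>0$. Then*
$$\frac d{dt}D(e^{t\mathcal D_{at}}\rho\,\|\,e^{t\mathcal D_{at}}\chi)\Big|_{t=0}\le-c_0D(\rho\|\chi).\tag{3.4}$$
*Here one may take (i) $c_0=\gamma_2(1-|\eta|)q/4$ if $|\eta|<1$, and (ii) $c_0=\min(\gamma_2,2\gamma_1-\gamma_2)$ if $|\eta|=1$.*

**Lemma 3.6.** *Suppose that $\omega_{r,t}\ge qI$ for all $r$ on some time interval, and put*
$$F(t)=\mathbb E\big[-S(\rho_t)-\mathrm{Tr}\rho_t^{mat}\log\omega_t\big].$$
*Then $|F-R|\le n+J$ and, in integrated form,*
$$\dot F\le-c_0R+\kappa'(2J+n)+2\Big(J\;\mathbb E\sum_l\langle X_l^*X_l\rangle\Big)^{1/2},\tag{3.5}$$
*where $X_l$ is formed from $Q_r=i[\log\omega_r,\sigma_{r,-}]$.*

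**Proof of Prop. 3.1, assuming Lemmas 3.3–3.6.** By (2.7), $\omega_{r,t}\ge qI$ for $t\ge1$, with $q=(1-\eta^2)(1-e^{-\gamma_2})/4$. Under the hypothesis of (3.2), such a bound holds for all $t\ge0$, with $q$ depending on $\vartheta$.

The operators $Q_r$ of Lemma 3.6 are centred in $\omega_r$ and have norm at most $\log(1/q)$. So Lemma 3.4 gives
$$\Xi+\mathbb E\sum_l\langle X_l^*X_l\rangle\le C(n+R).\tag{3.6}$$
Put $E=F+n+2J$, so that $R+J\le E\le R+3J+2n$. By Lemmas 3.3 and 3.6,
$$\begin{aligned}\dot E&\le-c_0R+C\sqrt{J(n+R)}+C(J+n)-4\kappa J^2/n\\&\le-\tfrac12c_0E+C'(J+n)-4\kappa J^2/n\\&\le-\tfrac12c_0E+C''n.\end{aligned}$$
The last step uses $C'J-4\kappa J^2/n\le C'^2n/16\kappa$. This is where the quadratic damping removes any need for stability or weak coupling.

Integration from time $0$ gives (3.2). Since $R(1)\le N\log(1/q)$ and $J(1)\le CN$, integration from time $1$ gives (3.1). ∎

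**Proof of Prop. 3.2.** For $|\eta|<1$, the bounds on $J$ and $\Xi$ follow from (3.1) and (3.6).

In the periodic case we use a variance functional of the kind employed by Carollo and Lesanovsky.$^{(5)}$ Write $\theta_j$ and $B_j$ for the common values of $\theta_r$ and $B_r$ on $I_j$, and put
$$\Sigma_j=\sum_{r\in I_j}(\vec\sigma_r-\theta_j),\qquad\mathcal V=\mathbb E\sum_jm_j^{-1}\langle|\Sigma_j|^2\rangle.$$
The $n\times n$ matrix with entries $m_j^{1/2}G_{rl}$, $r\in I_j$, has norm $\|G\|$. Hence $\Xi\le\lambda^2\mathcal V$.

We now differentiate $\langle|\Sigma_j|^2\rangle$. The atomic dissipators, acting on both $\rho$ and $\theta_j$, damp each centred spin component at a rate at least $\gamma$. They obey the product rule on distinct sites, while the $m_j$ diagonal terms have bounded derivatives. Their contribution is therefore at most $-2\gamma\langle|\Sigma_j|^2\rangle+Cm_j$. The $h_r$ rotate the spins and $\theta_j$ together, and contribute nothing.

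The sum of the $V_r$ commutes with $|\sum_{I_j}\vec\sigma_r|^2$, so it contributes
$$-4m_j\,\mathrm{Re}\Big\langle B_j^*\sum_{r\in I_j}i[\sigma_{r,-},\theta_j\cdot\vec\sigma_r]\Big\rangle.$$
These commutators have zero mean in $\omega_r$. Their sum is thus a combination of the components of $\Sigma_j$ with bounded coefficients. Since $\sum_jm_jB_j^*B_j\le\lambda^2\sum_lb_l^*b_l$, the Schwarz inequality gives
$$\dot{\mathcal V}\le-2\gamma\mathcal V+Cn+C\sqrt{J\mathcal V}.$$
Adding the inequality of Lemma 3.3, and using the term $-2\kappa J^2/n$ as before, we get $\frac d{dt}(\mathcal V+J)\le-\gamma(\mathcal V+J)+Cn$. As $\mathcal V(1)+J(1)\le CN$,
$$\mathcal V(t)+J(t)\le C(n+Ne^{-ct})\qquad\forall t\ge1.\tag{3.7}$$

Finally, by (3.8) below, the expression inside the modulus in (3.3) equals
$$\mathcal M_l(t+s)-\mathcal M_l(t)-i\int_t^{t+s}\langle\tilde A_l\rangle\,du+o(1).$$
Lemma 3.3 gives $\int_t^{t+1}\mu\le J(t)+2\sup_{[t,t+1]}\sqrt{J\Xi}+o(1)$. The bound on (3.3) follows in both cases. ∎

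**Proof of Lemma 3.3.** Put $A_l=\sum_r\bar G_{rl}\sigma_{r,-}$. By (2.4),
$$dz_l=-\big((i\nu_l+\kappa_l)z_l+i\langle A_l\rangle\big)dt+O(M\langle\Pi\rangle)\,dt+d\mathcal M_l,\tag{3.8}$$
$$d\mathcal M_l=\sum_k\sqrt{2\kappa_k}\,\big(\langle b_lb_k\rangle\,d\bar W_k+\langle b_k^*b_l\rangle\,dW_k\big).$$
The error term comes from $P_Ma_l(1-P_M)HP_M$, which is supported on the range of $\Pi$. By (2.8) it is $o(1)$ in mean square, even after multiplication by $|z|\le M^{1/2}$.

The drift of $\langle a_l^*a_l\rangle$ is $-2\kappa_l\langle a_l^*a_l\rangle+2\,\mathrm{Im}\langle a_l^*A_l\rangle$. Subtracting the Itô differential of $|z_l|^2$ gives
$$\dot J=-2\,\mathbb E\sum_l\kappa_l\langle b_l^*b_l\rangle+2\,\mathrm{Im}\,\mathbb E\sum_l\langle b_l^*A_l\rangle-\mu+o(1).$$
Since $\langle b_l\rangle=0$, we may replace $A_l$ by $\tilde A_l$. The Schwarz inequality now gives the first assertion. The terms with $k=l$ in $d\mathcal M_l$ give
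$$\mu\ge2\kappa\,\mathbb E\sum_l\langle b_l^*b_l\rangle^2\ge2\kappa J^2/n.$$

Lastly, $\Xi\le4\lambda^2N$ and $n\le N$. So $y=J/N$ satisfies $\dot y\le-2\kappa y^2+4\lambda\sqrt y+1$. This implies $y(t)\le C$ for $t\ge1$, whatever the value of $y(0)$. ∎

**Proof of Lemma 3.4.** Take $\beta=1$ and write $Q_r=\sum_uk_{r,u}(\sigma_{r,u}-\theta_{r,u})$, with $u=x,y,z$ and $|k_{r,u}|\le1$. Correspondingly $X_l=\sum_uX_{l,u}$, and $X_l^*X_l\le3\sum_uX_{l,u}^*X_{l,u}$.

Fix $u$. The observables $\xi_r=\sigma_{r,u}-\theta_{r,u}$ commute, and $\sum_lX_{l,u}^*X_{l,u}=|U\xi|^2$ for a real $2n\times N$ matrix $U$ of norm at most $\lambda$. In the state $\omega$, the $\xi_r$ are independent and centred, and each ranges over an interval of length $2$.

Let $y$ be a standard Gaussian vector in $\mathbb R^{2n}$. Hoeffding's lemma gives
$$\mathrm{Tr}\,\omega\,e^{|U\xi|^2/4\lambda^2}=\mathbb E_y\mathrm{Tr}\,\omega\,e^{y\cdot U\xi/\sqrt2\lambda}\le\mathbb E_ye^{|y|^2/4}=2^n.$$
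The entropy inequality $\mathrm{Tr}\chi O\le D(\chi\|\omega)+\log\mathrm{Tr}\,\omega e^O$ then yields
$$\mathrm{Tr}\chi|U\xi|^2\le4\lambda^2\big(D(\chi\|\omega)+n\log2\big).$$
Summing over $u$ completes the proof. ∎

**Proof of Lemma 3.5.** The derivative in (3.4) is linear in the generator. By monotonicity, it is non-positive for every Lindblad generator. We may therefore discard any part of $\mathcal D_{at}$ that has Lindblad form.

(i) Since $\mathcal D[\sigma_+]+\mathcal D[\sigma_-]=\frac12(\mathcal D[\sigma_x]+\mathcal D[\sigma_y])$, it suffices to obtain the rate $q$ for the generator $\mathcal D[\sigma_x]+\mathcal D[\sigma_y]$. We use an integral representation of the type studied by Lesniewski and Ruskai,$^{(15)}$ and compare metrics in the manner of Gao and Rouzé.$^{(16)}$

Put $X=\rho-\chi$ and $\rho_s=\chi+sX$. For $\tau>0$, put $\|Z\|_{\rho_s}^2=\mathrm{Tr}Z^*(\rho_sZ+\tau Z\rho_s)$, which is increasing in $\rho_s$. Taylor's formula gives
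$$D(\rho\|\chi)=\int_0^1(1-s)g(s)\,ds,\qquad g(s)=\int_0^\infty\frac{g_\tau(s)}{1+\tau}\,d\tau,$$
$$g_\tau(s)=\max_Z\big(2\,\mathrm{Re}\,\mathrm{Tr}Z^*X-\|Z\|_{\rho_s}^2\big).$$
Indeed, in an eigenbasis of $\rho_s$ we have $g_\tau=\sum|X_{ij}|^2/(p_i+\tau p_j)$, and the $\tau$-integral produces the weights $(\log p_i-\log p_j)/(p_i-p_j)$.

Let $Z$ be the maximiser. Under $\mathcal D[\sigma_u]$, the derivative of $g_\tau$ is the value of the maximised functional at $\sigma_uZ\sigma_u$ minus its value at $Z$. Since the functional is quadratic, this difference is $-\|Z-\sigma_uZ\sigma_u\|^2_{\rho_s}$.

Next, put $\hat\rho=I\otimes\rho_{\mathcal K}$. Averaging $\rho$ over conjugation by the identity and the three Pauli matrices gives $\hat\rho/2$. So $\rho\le2\hat\rho$, and
$$(1-s)q\hat\rho\le\rho_s\le2\hat\rho.$$
The Pauli components of $Z=I\otimes Z_0+\sum_u\sigma_u\otimes Z_u$ are orthogonal for $\|\cdot\|_{\hat\rho}$. With $Z'=Z-I\otimes Z_0$, we obtain
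$$-\dot g_\tau=\sum_{u=x,y}\|Z-\sigma_uZ\sigma_u\|_{\rho_s}^2\ge4(1-s)q\|Z'\|_{\hat\rho}^2\ge2(1-s)q\|Z'\|^2_{\rho_s}.$$
The partial trace of $X$ over the atom vanishes, and $X=\rho_sZ+\tau Z\rho_s$. Hence
$$g_\tau=\mathrm{Tr}Z'^*X\le\|Z'\|_{\rho_s}\,g_\tau^{1/2},$$
and so $-\dot g\ge2q(1-s)g$.

Finally, $\rho_s/(1-s)$ increases with $s$, so $(1-s)g(s)$ decreases. Chebyshev's integral inequality gives
$$-\dot D\ge2q\int_0^1(1-s)^2g\,ds\ge q\int_0^1(1-s)g\,ds=qD.$$

(ii) Take $\eta=1$, the other case being symmetric, and let $P=\sigma_+\sigma_-$. Then $\mathcal D_{at}=\gamma_2\mathcal D[\sigma_+]+(2\gamma_1-\gamma_2)\mathcal D[P]$. The generator $\mathcal D[\sigma_+]+\mathcal D[P]$ sends $\rho$, in time $t$, to $e^{-t}\rho+(1-e^{-t})P\otimes\rho_{\mathcal K}$, and acts likewise on $\chi$. By joint convexity, it contracts $D$ at the rate $1$. ∎

**Proof of Lemma 3.6.** We have $F-R=\mathbb E[S(\rho^{mat})-S(\rho)]$. By subadditivity and the Araki–Lieb inequality, its modulus is at most the mean entropy of the radiation. The entropy of mode $l$ is at most $\langle b_l^*b_l\rangle+\log\mathrm{Tr}\,e^{-b_l^*b_l}\le\langle b_l^*b_l\rangle+1$. This proves $|F-R|\le n+J$.

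We apply Itô's formula to $f=-S(\rho)-\mathrm{Tr}\rho^{mat}\log\omega$. Its drift has three parts.

*The atomic dissipators.* The dissipator of atom $r$, acting on $\rho$ and on $\omega_r$, changes $f$ at the same rate as it changes $D(\rho\|\omega_r\otimes\mathrm{Tr}_r\rho)$. Lemma 3.5 applies to this rate. Let $\rho_{[1,r]}$ be the state of the first $r$ atoms. By monotonicity and telescoping,
$$\sum_rD(\rho\|\omega_r\otimes\mathrm{Tr}_r\rho)\ge\sum_rD(\rho_{[1,r]}\|\rho_{[1,r-1]}\otimes\omega_r)=D(\rho^{mat}\|\omega).\tag{3.9}$$
So this part is at most $-c_0D(\rho^{mat}\|\omega)$.

*The Hamiltonians.* These preserve $S(\rho)$. By (2.5) and (2.6), they contribute
$$\sum_r\big\langle i[\log\omega_r,V_r]\big\rangle=2\,\mathrm{Re}\sum_l\langle b_l^*X_l\rangle.$$

*Photon loss and detection.* These contribute to the drift only through $-S(\rho)$. In an eigenbasis of $\rho$, put $\Gamma_{ij}=(\log p_i-\log p_j)/(p_i-p_j)$, with $\Gamma_{ij}=1/p_i$ when $p_i=p_j$. For mode $l$, the dissipator and the Itô term contribute, respectively,
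$$2\kappa_l\sum_{i,j}|(b_l)_{ij}|^2\,p_j(p_i-p_j)\Gamma_{ij}\qquad\text{and}\qquad2\kappa_l\sum_{i,j}|(b_l)_{ij}|^2\,p_j^2\,\Gamma_{ij}.$$
Since $p_ip_j\Gamma_{ij}\le(p_i+p_j)/2$, their sum is at most
$$\kappa_l\langle b_l^*b_l+b_lb_l^*\rangle\le\kappa'\big(2\langle b_l^*b_l\rangle+1\big).$$

With the cut-off, $f$ and these upper bounds on its drift are bounded. So $f$ minus the time integral of the bounds is a bounded local supermartingale, and hence a supermartingale. Taking means and using the Schwarz inequality gives (3.5). ∎

## IV. The Microscopic Dynamics

We now show that any prescribed set $\Lambda$ of atoms follows the pilot field and decouples from the rest of the system, including the radiation. Put $\omega_{\Lambda,t}=\otimes_{r\in\Lambda}\omega_{r,t}$.

**Proposition 4.1.** *Assume either $|\eta|<1$ or the periodic case. Then, for $t\ge1$,*
$$\mathbb E\,\|\rho_t-\omega_{\Lambda,t}\otimes\mathrm{Tr}_\Lambda\rho_t\|_1\le C|\Lambda|\big(nN^{-1/2}+n^{1/2}e^{-ct}\big).$$

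**Proof.** The maps $\omega_{r,t}\otimes\mathrm{Tr}_r$ are commuting trace norm contractions. By telescoping, it suffices to treat $\Lambda=\{r\}$.

Put $w_r^2=\mathbb E\langle V_r^2\rangle$. Since $V_r^2=B_rB_r^*\,\sigma_{r,+}\sigma_{r,-}+B_r^*B_r\,\sigma_{r,-}\sigma_{r,+}$, the conditions (2.2) give
$$w_r^2\le\lambda^2\frac nN(J+1),\qquad\sum_rw_r^2\le\lambda^2(J+n).\tag{4.1}$$

Regard $\phi$ as a given adapted process under $\mathbb Q$, and replace $H$ by $H-V_r$ in (2.3). The resulting propagator factorises as $\Phi(t,u)\otimes\Psi(t,u)$. Here $\Phi$ is the propagator of (2.5), and $\Psi$ is that of (2.3) with atom $r$ deleted.

By the contraction of Bloch vectors, the map
$$\Phi_0(t,u)=\Phi(t,u)-\omega_{r,t}\mathrm{Tr}$$
has norm at most $Ce^{-\gamma(t-u)}$, for every record. Since it acts on $2\times2$ matrices, a bound of the same form holds for its completely bounded trace norm. Duhamel's formula gives
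$$\varrho_t-\omega_{r,t}\otimes\mathrm{Tr}_r\varrho_t=(\Phi_0\otimes\Psi)(t,1)\,\varrho_1-i\int_1^t(\Phi_0\otimes\Psi)(t,u)\,[V_r,\varrho_u]\,du.$$
Now $\Psi$ contracts $\mathbb E_{\mathbb Q}\|\cdot\|_1$, and $\mathbb E_{\mathbb Q}\|[V_r,\varrho_u]\|_1\le2w_r(u)$. Therefore
$$\mathbb E\|\rho_t-\omega_{r,t}\otimes\mathrm{Tr}_r\rho_t\|_1\le Ce^{-\gamma(t-1)}+C\int_1^te^{-\gamma(t-u)}w_r(u)\,du.$$
The result follows from (4.1) and Prop. 3.2. ∎

Let $\mathcal T(0,t|\phi)$ be the Heisenberg propagator of independent atoms evolving by (2.5).

**Corollary 4.2.** *In the periodic case, fix $n$ and number the atoms as in BS. Suppose that the initial states satisfy the pure-phase conditions (P1–3) of BS, with $\psi$ the state of the infinite chain. Then, for every local observable $O$ of the matter,*
$$\lim_{N\to\infty}\ \sup_{t\ge0}\ \big|\mathrm{Tr}\bar\rho_tO-\mathbb E\,\psi\big(\mathcal T(0,t|\phi)O\big)\big|=0.$$

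**Proof.** For $t\ge T\ge1$, both terms lie within $C'(N^{-1/2}+e^{-cT})$ of $\mathbb E\,\mathrm{Tr}\,\omega_tO$, with $C'$ depending on $O$ and $n$. This follows from Prop. 4.1 and the contraction of Bloch vectors.

On $[0,T]$, Prop. 4.2 of BS gives the assertion with the deterministic Maxwell–Bloch field in place of $\phi$. Its proof yields uniformity on compact intervals. Lemma 4.3 of BS states that $a_l/\sqrt N$ converges in mean square to the Maxwell–Bloch amplitude, uniformly on $[0,T]$. By Jensen's inequality, so does $z_l/\sqrt N$. We may thus replace the deterministic field by $\phi$. Let $N\to\infty$ and then $T\to\infty$. ∎

## V. The Extreme Values of the Pump Parameter

When $|\eta|=1$, the piloted state can be pure, and we compare with a slightly more mixed one. Put $\delta=n/4N$ and $\ell=\log(1/\delta)$.

**Proposition 5.1.** *Assume the periodic case, with $|\eta|=1$. There are random product states $\omega_t'$, constant on each class $I_j$, such that $\|\omega'_{r,t}-\omega_{r,t}\|_1\le C\delta$ and*
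$$\mathbb E\,D(\rho_t^{mat}\|\omega_t')\le C\ell^{\,k}(n+Ne^{-ct})\qquad\forall t\ge2.$$
*Here $k=1$ if $\gamma_2<2\gamma_1$, and $k=3$ if $\gamma_2=2\gamma_1$.*

For the second case we need a reverse inequality, of the kind used by Flammia and O'Donnell.$^{(17)}$ Let $d$ be the Bures distance between positive operators, that is, the least distance between their purifications. It is a metric and decreases under partial traces. Its square is homogeneous of degree one and at most the trace distance. For states, $\|\rho^{1/2}-\chi^{1/2}\|_2^2\le2d(\rho,\chi)^2$.

**Lemma 5.2.** *In the setting of Lemma 3.5, with $q=\delta$,*
$$D(\rho\|\chi)\le C\ell\,\big(d(\rho,\chi)^2+\delta\big).$$

**Proof of Prop. 5.1, assuming Lemma 5.2.** (i) Let $\gamma_2<2\gamma_1$. Define $\omega'_r$ by adding $\delta(\frac12I-\omega_r')$ to the right side of (2.5), with the same initial value. Its Bloch vector is within $\delta/\gamma$ of $\theta_r$. The analogue of (2.7) gives $\omega'_{r,t}\ge c\delta I$ for $t\ge1$.

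Repeat the proof of Lemma 3.6 with $\omega'$ in place of $\omega$, using Lemma 3.5(ii). The new term adds $\delta(1-\frac12\langle\omega_r'^{-1}\rangle)\le\delta$ per atom to the drift, and so at most $n$ in all.

The $Q_r$ are now constant on classes, centred in $\omega'_r$, and of norm at most $C\ell$. Expanding them in Pauli matrices gives
$$\mathbb E\sum_l\langle X_l^*X_l\rangle\le C\ell^2(\mathcal V+N\delta^2).$$
By (3.7) and $|F-R|\le n+J$, we obtain $\dot F\le-c_0F+C\ell(n+Ne^{-ct})$. Since $F(1)\le CN\ell$, the result follows.

(ii) Let $\gamma_2=2\gamma_1$, and put $\omega_r'=(1-2\delta)\omega_r+\delta I$. Let $T=\min(\ell/\gamma,t/2)$ and $s=t-T$. In the notation of Section IV, put $\varrho_t'=(\Phi\otimes\Psi)(t,s)\varrho_s$.

Unravel the atomic dissipators by further independent Wiener processes. Then $\varrho_t$ and $\varrho'_t$ have purifications $v_t$ and $v_t'$, the new processes being included in the purifying space. These solve linear stochastic Schrödinger equations with the same value at time $s$. The equations differ only by the Hamiltonian $V_r$, and each preserves the mean square norm. Hence
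$$\frac d{du}\mathbb E_{\mathbb Q}\|v-v'\|^2\le2w_r\big(\mathbb E_{\mathbb Q}\|v-v'\|^2\big)^{1/2},$$
so that
$$\big(\mathbb E_{\mathbb Q}\,d(\varrho_t,\varrho_t')^2\big)^{1/2}\le\int_s^tw_r\,du.$$
The bound on $\Phi_0$ gives $\mathbb E_{\mathbb Q}\|\varrho'_t-\omega'_{r,t}\otimes\mathrm{Tr}_r\varrho'_t\|_1\le C(e^{-\gamma T}+\delta)$. By the triangle inequality and the properties of $d$ listed above,
$$\mathbb E\,d(\rho_t,\omega'_{r,t}\otimes\mathrm{Tr}_r\rho_t)^2\le CT\int_s^tw_r^2\,du+C(e^{-\gamma T}+\delta).$$
Apply Lemma 5.2 and sum over $r$, using (3.9) and (4.1). This gives
$$\mathbb E\,D(\rho^{mat}_t\|\omega_t')\le C\ell\Big(T\int_s^t(J+n)\,du+Ne^{-\gamma T}+n\Big).$$
Now $s\ge t/2\ge1$, $T\le\ell/\gamma$ and $Ne^{-\gamma T}\le n+Ne^{-\gamma t/2}$. The result follows from (3.7). ∎

**Proof of Lemma 5.2.** Let $(p_i,e_i)$ and $(q_j,f_j)$ be the eigensystems of $\rho$ and $\chi$. Give $x=p_i/q_j$ the probability $q_j|\langle e_i,f_j\rangle|^2$. Then the means of
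$$x\log x-x+1,\qquad(\sqrt x-1)^2,\qquad x^2$$
are $D(\rho\|\chi)$, $\|\rho^{1/2}-\chi^{1/2}\|_2^2$ and $\mathrm{Tr}\rho^2\chi^{-1}$, respectively. The last is at most $2/\delta$, because $\rho\le2I\otimes\rho_{\mathcal K}\le(2/\delta)\chi$.

Considering $x\le\delta^{-2}$ and $x>\delta^{-2}$ separately, we have
$$x\log x-x+1\le(2+2\ell)(\sqrt x-1)^2+2\ell\delta^2x^2.$$
Taking means proves the lemma. ∎

## VI. An Entropy Principle for the Finite System

Throughout this section we assume the periodic case. The macroscopic observables of the matter are, as in BS,
$$s_l=N^{-1}\sum_r\sigma_{r,-}e^{-2\pi ilr/n},\qquad p_l=N^{-1}\sum_r\sigma_{r,z}e^{-2\pi ilr/n}.$$
For a state $\chi$ of the $N$ atoms, let $S_{max}(\chi)$ be the largest entropy of any state that gives these observables the same expectation values. The mean entropy deficit is
$$\Delta(t)=\mathbb E\big[S_{max}(\rho_t^{mat})-S(\rho_t^{mat})\big].$$

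**Proposition 6.1.** *Let $t\ge2$.*

*(i) We have $0\le\Delta(t)\le C\ell^{\,k}(n+Ne^{-ct})$, where $k=0$ if $|\eta|<1$, and $k$ is as in Prop. 5.1 otherwise.*

*(ii) If $|\eta|<1$, the entropy of the unobserved matter satisfies*
$$\big|S(\bar\rho_t^{mat})-\mathbb E\,S_{max}(\rho_t^{mat})\big|\le C(n\ell+Ne^{-ct}).$$

**Comment.** For fixed $n$ and $|\eta|<1$, the *total* deficit is bounded after a time of order $\log N$. The deficit per atom tends to zero whenever $t\to\infty$ and $n/N\to0$, in any order and for every $\eta$.

**Proof.** (i) Let $|\eta|<1$. Since $\omega_t$ is constant on classes, $\log\omega_t$ is a linear combination of $I$ and the $s_l,s_l^*,p_l$. If $\chi$ has the same macroscopic values as $\rho_t^{mat}$, then
$$S(\chi)\le-\mathrm{Tr}\chi\log\omega_t=-\mathrm{Tr}\rho_t^{mat}\log\omega_t=S(\rho_t^{mat})+D(\rho_t^{mat}\|\omega_t).$$
Thus $\Delta\le R$, and Prop. 3.1 applies. For $|\eta|=1$, use $\omega_t'$ and Prop. 5.1.

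(ii) Concavity gives $S(\bar\rho_t^{mat})\ge\mathbb E S_{max}(\rho_t^{mat})-\Delta(t)$.

For the other direction, round the coordinates of the $n$ Bloch vectors $\theta_j(t)$ towards zero, to multiples of $\delta$. The resulting product state $\omega''$ takes at most $(3/\delta)^{3n}$ values. Since $\omega_{r,t}\ge qI$, we have $\|\log\omega''-\log\omega_t\|\le CN\delta\le Cn$. Decomposing $\bar\rho_t^{mat}$ according to the value of $\omega''$ gives
$$S(\bar\rho_t^{mat})\le3n\log(3/\delta)-\mathbb E\,\mathrm{Tr}\rho_t^{mat}\log\omega''\le Cn\ell+\mathbb E S(\rho_t^{mat})+R(t).$$
Prop. 3.1 completes the proof. ∎

It remains to show that the order $n$ is optimal. For a state $\chi$ with single-atom marginals $\chi_r$, put
$$I(\chi)=D(\chi\|\otimes_r\chi_r)=\sum_rS(\chi_r)-S(\chi).$$
This is the least relative entropy of $\chi$ with respect to a product state. It is also at most $S_{max}(\chi)-S(\chi)$. So $\mathbb E\,I(\rho_t^{mat})$ is a lower bound for both $R(t)$ and $\Delta(t)$.

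**Proposition 6.2.** *Let $-1<\eta<0$ and $N=mn$, with $m\ge2$. Let $\nu_l=\epsilon$, $\kappa_l=\kappa$ and $\lambda_l=\lambda_0\ne0$ for all $l$. Start with no photons and all atoms in the ground state. Then*
$$\liminf_{T\to\infty}\frac1T\int_0^T\mathbb E\,I(\rho_t^{mat})\,dt\ge cn,$$
*where $c>0$ is independent of $m$ and $n$.*

**Proof.** A discrete Fourier transform of the modes splits $\mathcal L$ into $n$ single-mode lasers, one for each class. Each has the interaction $i\lambda_0(a^*A-A^*a)$, where $A=m^{-1/2}\sum_r\sigma_{r,-}$. By subadditivity of entropy, $I$ is at least the sum of its values on the classes. It therefore suffices to obtain a positive lower bound for one class. Note that the conditional state is invariant under permutations within that class.

Choose times $T\to\infty$ along which the lower limit for the class is attained. Pass to a subsequence along which the time averages of the finitely many expectations used below converge, and denote their limits by $\psi$. These expectations are bounded in time, since the mean of $\mathcal E$ is. Their equations of motion are justified by the exponential moment bound of Section II. Put
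$$f=\psi(a^*a),\qquad\zeta=\psi(\sigma_{1,z}),\qquad c_u=\psi(\sigma_{1,u}\sigma_{2,u})-\psi(\sigma_{1,u})^2.$$
Gauge invariance gives $\psi(\sigma_{1,x})=\psi(\sigma_{1,y})=0$ and $c_x=c_y$.

The Hamiltonian commutes with $\mathcal E$ and with $|\sum_r\vec\sigma_r|^2$. Averaging the equations of motion of these two observables gives
$$m\gamma_2(\eta-\zeta)=4\kappa f,\qquad2\gamma_1c_x+\gamma_2c_z=\gamma_2\zeta(\eta-\zeta).$$
In particular $\zeta\le\eta<0$, and
$$m(2\gamma_1c_x+\gamma_2c_z)\le-4\kappa|\eta|f.\tag{6.1}$$
The equations of motion of $a^*a$ and $a^*A$ give
$$\kappa(\kappa+\gamma_1)f=\lambda_0^2\,\psi\Big(A^*A+a^*a\,m^{-1}\sum_r\sigma_{r,z}\Big)\ge\lambda_0^2\big(\psi(A^*A)-f\big).$$
Since $2\psi(A^*A)=1+\zeta+(m-1)c_x$, it follows that
$$(m-1)c_x\le-(1+\eta)+C_1f,\tag{6.2}$$
with $C_1$ independent of $m$. Use (6.2) if $f\le(1+\eta)/2C_1$, and (6.1) otherwise. In either case, for some $u\in\{x,z\}$,
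$$(m-1)c_u\le-c_1,$$
where $c_1>0$ is independent of $m$.

Let $\mathrm{Cov}_t$ be the covariance of $\sigma_{1,u}$ and $\sigma_{2,u}$ in $\rho_t$. The two conditional means are equal. By the law of total covariance, the upper limit of the average of $\mathrm{Cov}_t$, over time and records, is therefore at most $c_u$.

Put $X=m^{-1/2}\sum_r(\sigma_{r,u}-\langle\sigma_{r,u}\rangle)$, and let $\chi$ be the product of the conditional single-atom states of the class. Then
$$\langle X^2\rangle-\mathrm{Tr}\chi X^2=(m-1)\mathrm{Cov}_t,\qquad\mathrm{Tr}\chi X^4\le5.$$
For $y>0$, the entropy inequality and the bound $e^{-x}\le1-x+x^2/2$, $x\ge0$, give for the class
$$I\ge-y\langle X^2\rangle-\log\mathrm{Tr}\chi e^{-yX^2}\ge-y(m-1)\mathrm{Cov}_t-\tfrac52y^2.$$
Averaging and taking $y=c_1/5$ gives the lower bound $c_1^2/10$. ∎

## VII. Concluding Remarks

The picture obtained by BS for the infinite system holds for the finite laser at all times after the transients, provided that the pilot field is inferred from the emitted light. Two properties of the model are responsible. A driven atom forgets its past under any field, and every mode leaks enough light for its conditional variance to be damped quadratically. Neither property refers to the macroscopic attractor, which is why the normal, coherent and chaotic phases are covered together.

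Two questions remain. First, we have not determined which power of $\log(N/n)$, if any, is needed at $|\eta|=1$, and there we have treated only the periodic case. Second, Prop. 6.2 establishes optimality in an absorbing regime. It shows that the general bound cannot be improved, but it does not give a matching lower bound for each choice of the parameters.
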